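\documentclass[10pt,a4paper,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\allowdisplaybreaks
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Van der Waals interaction of two hydrogen atoms to relative order $\alpha^4$
and to all orders in retardation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The van der Waals potential between two ground-state hydrogen atoms is a double expansion, in the fine-structure constant $\alpha$ and in $\rho=m\alpha^2R$, where $R$ is the distance between the atoms. We extend both expansions, for static protons and averaged electron spins. At fixed $\rho$ we derive all radiative corrections of relative order $\alpha^3$ and $\alpha^4$. Together with the known two-photon exchange between Dirac atoms, they complete the potential through order $m\alpha^{12}$; it was previously complete through $m\alpha^{10}$. At long distances we evaluate the corrections in full. To this end we reduce the second field derivative of the Bethe logarithm of hydrogen to a one-dimensional integral, whose value is $0.6325$ in atomic units. The Casimir--Polder coefficient increases by a fraction $1.7187\times10^{-5}$. At short distances we obtain the leading nonanalytic radiative terms in closed form, among them one of order $m\alpha^{19/2}\ln\alpha$. For the leading-order potential we give the short-distance expansion to all orders. It is a series in $\sqrt{\rho}$ and $\ln\rho$, and we prove that it converges at every distance.
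\end{abstract}

\maketitle

\section{Introduction}

Two neutral atoms attract each other because their fluctuating dipole moments become correlated. If light crosses the distance $R$ between them in much less than an atomic period, the energy is the {\em London potential} $-C_6/R^6$~\cite{London}. In the opposite limit it is the {\em Casimir--Polder potential} $-C_7/R^7$~\cite{CP}. Feinberg and Sucher expressed the two-photon exchange at any distance through the Compton amplitudes of the atoms~\cite{FS}.

Brambilla, Shtabovenko, Tarr\'us Castell\`a and Vairo defined the potential $W$ of two hydrogen atoms as a matching coefficient of an effective field theory (EFT)~\cite{BSTV}. The expansion parameters are $\alpha$ and $\rho=m\alpha^2R$. They computed the dispersive potential at its leading order, $m\alpha^8$ at fixed $\rho$, and expanded it at short distances through relative order $\rho^3$.

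More is known about both expansions. Michels and Suttorp obtained the two-photon exchange between Dirac hydrogen atoms with all multipoles, but without radiative corrections~\cite{MS}. Pachucki derived the complete correction of relative order $\alpha^2$ for closed-shell atoms~\cite{Pachucki}. Radiative effects begin at relative order $\alpha^3$. They are known in the nonretarded regime~\cite{H2}. In the retarded potential, to our knowledge, only the part proportional to $\alpha^3\ln\alpha$ has been given~\cite{AJ}. The nonlogarithmic part of $C_7$ requires the dependence of the Bethe logarithm on an electric field. This has been computed numerically for helium~\cite{Lach}, but we know of no result for hydrogen. In the expansion in $\rho$, the terms $\rho^5\ln\rho$, $\rho^{11/2}$ and $\rho^6\ln\rho$ follow from effective operators derived for helium~\cite{PYP,CzP}; logarithms of the distance were also found in Ref.~\cite{AJ}. The half-integer power is a recent discovery of Czarnecki and Puchalski~\cite{CzP}.

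In this paper we obtain three results. {\it (i)} We complete the potential through relative order $\alpha^4$ at any fixed $\rho$, Eqs.~\eqref{main} and \eqref{Wrad}. {\it (ii)} We evaluate the new corrections to $C_7$, Eq.~\eqref{C7}, and their leading nonanalytic terms at short distances, Eq.~\eqref{shortrad}. {\it (iii)} We carry the short-distance expansion of the leading-order potential to all orders, Eq.~\eqref{allorders}, and show that it converges for all $\rho$. As in Ref.~\cite{BSTV}, the protons are static point charges. We average over the two electron spins, which removes the magnetic dipole potential, and we drop terms that vanish exponentially with $R$.

Section~\ref{sec:pnrqed} fixes the effective theory of the atoms, and Sec.~\ref{sec:weft} contains the matching of the potential. The short-, long- and intermediate-distance regimes are the subjects of Secs.~\ref{sec:short}, \ref{sec:long} and \ref{sec:int}, and we conclude in Sec.~\ref{sec:conc}. The frequency integrals are collected in Appendix~\ref{app:int} and the sums over states in an electric field in Appendix~\ref{app:sum}.

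\section{\lowercase{p}NRQED}
\label{sec:pnrqed}

We use atomic units, so that energies are measured in $m\alpha^2$ and $\rho=\alpha R$. Let $\bm x$ be the position of the electron relative to its proton, $r=|\bm x|$, $z=x^3$ and $h_0=\bm p^2/2-1/r$. The polarizability of the ground state at imaginary frequency $i\omega$ is
\begin{equation}
a(\omega)=\int\frac{d\sigma(w)}{w^2+\omega^2}\,,\qquad a(0)=\frac92\,.
\label{pol}
\end{equation}
Here $d\sigma(w)$ is the oscillator strength at excitation energy $w$, with $\int d\sigma=1$ and $\int w^2d\sigma=4/3$.

In potential nonrelativistic QED (pNRQED)~\cite{PS}, the atoms interact with ultrasoft photons, which have frequencies of order one and wave numbers of order $\alpha$. The leading coupling is the electric dipole. Integrating over the photon field gives the Euclidean action
\begin{equation}
S=\sum_{A=1,2}\int d\tau\Big[\frac{\dot{\bm x}_A^2}{2}+V(\bm x_A)\Big]
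-\frac12\sum_{A,B}\int\frac{d\omega}{2\pi}\,x_A^i(-\omega)\,\mathcal D^{ik}_{AB}(\omega)\,x_B^k(\omega)\,,
\label{action}
\end{equation}
with $V=-1/r+\lambda\,\delta^3(\bm x)$ and
\begin{equation}
\mathcal D^{ik}_{12}=(\partial^i\partial^k-\alpha^2\omega^2\delta^{ik})\frac{e^{-\alpha|\omega|R}}{R}\,,\qquad
\mathcal D^{ik}_{11}=\mathcal D^{ik}_{22}=\frac23\alpha^3|\omega|^3\delta^{ik}\,.
\end{equation}
The second kernel is the first one at $R=0$ in dimensional regularization. We cut it off at $|\omega|=\Lambda\gg1$.

The coefficient $\lambda$ describes hard radiative corrections and is fixed by the Lamb shift. The action \eqref{action} shifts the ground state of one atom by
\begin{equation}
\delta E=\frac\lambda\pi-\frac{\alpha^3}{\pi}\int_0^\Lambda d\xi\,\xi^3\Big[a(\xi)-\frac1{\xi^2}\Big]
=\frac\lambda\pi+\frac{4\alpha^3}{3\pi}\big(\ln2\Lambda-\ln k_0\big)\,,
\label{lamb}
\end{equation}
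where $\ln k_0=\frac34\int w^2\ln(2w)\,d\sigma=2.984129$ is the Bethe logarithm. The known shift is $\frac{4\alpha^3}{3\pi}(\ln\alpha^{-2}+\frac{19}{30}-\ln k_0)+C\alpha^4$, and its $\alpha^4$ term comes from hard momenta only~\cite{Eides}. Hence
\begin{equation}
\lambda=\frac{4\alpha^3}{3}\Big[\ln\frac{1}{2\alpha^2\Lambda}+\frac{19}{30}\Big]+\pi C\alpha^4\,,\qquad
C=\frac{427}{96}-2\ln2+\frac{B_{40}}{\pi^2}=3.11623\,,
\label{lambda}
\end{equation}
where $B_{40}=0.53894$ is the leading two-loop coefficient.

The same $\lambda$ renormalizes all correlators of $\bm x$ at order $\alpha^3$, by Welton's argument~\cite{Welton}. Modes of frequency $\Lambda$ are free up to powers of $1/\Lambda$. Raising the cutoff by $d\Lambda$ increases the variance of each component of $\bm x$ by $(2\alpha^3/3\pi)\,d\Lambda/\Lambda$. This adds $(\alpha^3/3\pi)\nabla^2V\,d\Lambda/\Lambda=\frac43\alpha^3\delta^3(\bm x)\,d\Lambda/\Lambda$ to the potential, which cancels the change of $\lambda$.

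\section{Van der Waals EFT}
\label{sec:weft}

The van der Waals EFT of Ref.~\cite{BSTV} results from integrating out the excited atomic states and the photons of frequency $1$ or $1/\rho$. We first compute the radiative correction to the two-photon vertex of one atom, and then match the potential.

\subsection{One-atom sector}

Let $G(\nu)=Q/(h_0+\frac12+i\nu)$, where $Q$ projects on the excited states, and let $\langle\cdots\rangle$ be the ground-state expectation value. Then $a(\omega)=\sum_\pm\langle zG(\pm\omega)z\rangle$. Since $P$ waves vanish at the origin, the derivative of $a$ with respect to $\lambda$ is
\begin{equation}
b(\omega)=\sum_\pm\Big[\frac1\pi\langle zG(\pm\omega)^2z\rangle
-2\langle\delta^3(\bm x)\,G(0)\,z\,G(\pm\omega)\,z\rangle\Big]\,.
\end{equation}

One insertion of $\mathcal D_{11}$ in the correlator of $z(\omega)$ and $z(-\omega)$ produces a four-point function. Its disconnected part gives $\frac23\alpha^3\omega^3a^2$ for $\omega>0$. Its connected part gives $(\alpha^3/3\pi)\int_0^\Lambda d\xi\,\xi^3\gamma(\omega,\xi)$, with
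\begin{equation}
\gamma(\omega,\xi)=\sum_{\rm perm}\Big[\langle O_1G(\nu_1)O_2G(\nu_1+\nu_2)O_3G(-\nu_4)O_4\rangle
-\langle O_1G(\nu_1)O_2\rangle\langle O_3G(\nu_3)G(-\nu_4)O_4\rangle\Big]\,.
\label{gamma}
\end{equation}
The sum runs over $k$ and over the 24 orderings of the pairs $(O,\nu)=(z,\omega)$, $(z,-\omega)$, $(x^k,\xi)$, $(x^k,-\xi)$. The second term is the contribution of the ground state to the middle propagator, after the orderings $1234$ and $3412$ have been combined with the resolvent identity.

Adding $\lambda b$, we find the correction $\delta a=\alpha^3a_3+\alpha^4a_4$ to the polarizability:
\begin{align}
a_3(\omega)&=\frac23\omega^3a(\omega)^2+\frac43\Big(\ln\alpha^{-2}+\frac{19}{30}\Big)b(\omega)+u(\omega)\,,
\qquad a_4(\omega)=\pi C\,b(\omega)\,,
\label{a3}\\
u(\omega)&=\lim_{\Lambda\to\infty}\Big[\frac1{3\pi}\int_0^\Lambda d\xi\,\xi^3\gamma(\omega,\xi)-\frac43b(\omega)\ln2\Lambda\Big]\,.
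\label{u}
\end{align}
The limit exists by the argument of Sec.~\ref{sec:pnrqed}. The first term of $a_3$ is the radiation reaction required by the optical theorem~\cite{JP}. The integral over $\gamma$ is the vacuum counterpart of the black-body correction of Ref.~\cite{PJM}. QED corrections to dynamic polarizabilities have also been formulated in Ref.~\cite{NRQEDpol}.

\subsection{Two-atom sector}

We now list the contributions to $W$ at fixed $\rho$, counting logarithms as of order one. A photon between two electric dipole vertices costs $\alpha^3$, whether it is exchanged or reabsorbed. Each step in the multipole expansion costs $\alpha$, and each relativistic insertion costs $\alpha^2$.

One-photon exchange gives the magnetic dipole potential, whose spin average vanishes and whose iterations cancel in the matching. In three-photon exchange, parity forbids three electric dipole vertices on one atom. It therefore starts at $\alpha^9\alpha^2=\alpha^{11}$. Four-photon exchange starts at $\alpha^{12}$, and light-by-light scattering between the exchanged photons is smaller still.

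Through order $\alpha^{10}$ only two-photon exchange remains. It starts at $\alpha^6$ and involves the product of the spin-averaged two-photon vertices of the atoms. The radiative corrections to such a vertex are of four kinds.

{\it (a)} The contact potential \eqref{lambda} is of relative order $\alpha^3$ and $\alpha^4$. Combined with a relativistic insertion or a parity-allowed multipole correction, it is of relative order $\alpha^5$.

{\it (b)} One ultrasoft loop is of relative order $\alpha^3$. Its relativistic and multipole corrections are again of order $\alpha^5$, and two loops are of order $\alpha^6$.

{\it (c)} The anomalous magnetic moment multiplies the spin couplings by $1+\mathcal O(\alpha)$; its contribution to the Darwin term is part of $\lambda$. After the spin average these couplings occur in pairs. The only parity-allowed pair larger than $\alpha^4$ consists of two vertices $\bm\sigma\cdot\bm B$, with the field taken at the proton. This operator does not excite the nonrelativistic atom, so the two orderings cancel in the spin average for $\omega\neq0$. At $\omega=0$ the pair describes the static magnetic field of one atom acting on the other. That effect is of relative order $\alpha^4$, because the magnetizability is of order $\alpha^2$. The anomalous moment thus enters at $\alpha^5$.

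{\it (d)} The remaining hard operators are of relative order $\alpha^5$ or smaller. The largest are the derivative corrections to $\delta^3(\bm x)$ and the polarizability of the electron itself, which is $\alpha^2/m^3$ compared with $1/(m\alpha)^3$ for the atom. The charge, and with it the dipole coupling, is not renormalized.

The only radiative correction through relative order $\alpha^4$ is therefore $a\to a+\delta a$ in the exchange of two dipole photons. The second cumulant of Eq.~\eqref{action} gives for this exchange $-\frac12\int\frac{d\omega}{2\pi}(a+\delta a)^2\,{\rm tr}\,\mathcal D_{12}^2$, where ${\rm tr}\,\mathcal D_{12}^2=2F(\rho|\omega|)/R^6$ and
\begin{equation}
F(x)=e^{-2x}(3+6x+5x^2+2x^3+x^4)\,.
\end{equation}
We arrive at
\begin{align}
W&=W_{\rm D}+W_{\rm rad}+\mathcal O(\alpha^{11})\,,
\label{main}\\
W_{\rm rad}&=-\frac{2}{\pi R^6}\int_0^\infty d\omega\,a(\omega)\big[\alpha^3a_3(\omega)+\alpha^4a_4(\omega)\big]F(\rho\omega)\,.
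\label{Wrad}
\end{align}
In natural units the error is of order $m\alpha^{13}$. The term $W_{\rm D}$ is the spin-averaged two-photon exchange, dispersive and inductive, between Dirac atoms with fixed nuclei and without radiative loops, as derived in Ref.~\cite{MS}. It contributes at orders $\alpha^6$, $\alpha^8$ and $\alpha^{10}$. Its leading term is the potential of Refs.~\cite{CP,BSTV},
\begin{equation}
W_0=-\frac{1}{\pi R^6}\int_0^\infty d\omega\,a(\omega)^2F(\rho\omega)\,.
\label{W0}
\end{equation}

\section{Short-range van der Waals interactions}
\label{sec:short}

In this section $\alpha\ll\rho\ll1$. A term $\alpha^pR^{-q}$ is of order $\alpha^{p+q}$ at fixed $\rho$. The expansion of $W_0$ therefore gives the complete coefficients with $p+q=6$, and that of the $a_3$ term gives those with $p+q=9$. In both cases the terms that are not analytic in $\rho$ are determined by the high-frequency behavior of the polarizability.

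\subsection{Leading order in $\alpha$}

Above the ionization threshold the oscillator strength is~\cite{BS}
\begin{equation}
\frac{d\sigma}{dw}=\frac{16}{3w^4}\,\frac{e^{4\eta\arctan\eta}}{e^{2\pi\eta}-1}\,,\qquad\eta=(2w-1)^{-1/2}\,.
\end{equation}
With $v=(2w)^{-1/2}$ we have $\eta=v/\sqrt{1-v^2}$, and
\begin{align}
\frac{d\sigma}{dw}&=\frac{8\sqrt2}{3\pi}\,\frac{g(v)}{w^{7/2}}\equiv\sum_{j\ge0}\sigma_jw^{-\beta_j}\,,\qquad\beta_j=\frac{7+j}{2}\,,
\label{sigma}\\
g(v)&=\frac{2\pi v\,e^{4\eta\arcsin v}}{e^{2\pi\eta}-1}=1-\pi v+\Big(\frac72+\frac{\pi^2}{3}\Big)v^2-4\pi v^3+\dots\,.
\end{align}
We split the integral \eqref{pol} at $w_*=3/4$. The lower part is a power series in $\omega^{-2}$. In the upper part we use, for $\omega>w_*$,
\begin{equation}
\int_{w_*}^\infty\frac{dw\;w^{-\beta}}{w^2+\omega^2}=\frac{\pi\,\omega^{-\beta-1}}{2\cos(\pi\beta/2)}
-\sum_{k\ge0}\frac{(-1)^k\,w_*^{2k+1-\beta}}{(2k+1-\beta)\,\omega^{2k+2}}\,.
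\label{tail}
\end{equation}
This is elementary for $|\beta|<1$ and extends to larger $\beta$ by analytic continuation. At $\beta=2k+1$ the two singular terms combine to $(-1)^k\omega^{-2k-2}\ln(\omega/w_*)$. The first two coefficients of $a$ are fixed by the sum rules below Eq.~\eqref{pol}, so that
\begin{equation}
a(\omega)=\frac1{\omega^2}-\frac{4}{3\omega^4}+\frac{8}{3\omega^{9/2}}-\frac{4\pi}{3\omega^5}
+\frac{2(21+2\pi^2)}{9\,\omega^{11/2}}-\frac{16\ln\omega}{3\,\omega^6}+\mathcal O(\omega^{-6})\,.
\label{ahigh}
\end{equation}
Expansions of this type go back to Schwartz's work on the Bethe logarithm~\cite{Schwartz}.

Equations~\eqref{sigma} and \eqref{tail} produce at most one logarithm at any order. Hence $a^2=\sum c_{nl}\,\omega^{-n}\ln^l\omega$, with $n\ge4$ integer or half-integer and $l\le2$. By Appendix~\ref{app:int},
\begin{equation}
-\pi R^6W_0=\sum_{k\ge0}F_k\,\mu_k\,\rho^k+\sum_{n,l}c_{nl}\,N_{nl}(\rho)\,.
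\label{allorders}
\end{equation}
The $F_k$ are the Taylor coefficients of $F$, and $\mu_k$ is the finite part of $\int_0^\infty\omega^ka^2d\omega$. Each $N_{nl}$ is $\rho^{n-1}$ times a polynomial in $\ln\rho$, given in closed form in Eq.~\eqref{N}. With $L=\ln2\rho+\gamma_E$, the first terms are
\begin{align}
-\pi R^6W_0={}&3\mu_0-\mu_2\rho^2+\frac76\rho^3+\mu_4\rho^4
-\Big[\frac{176}{45}\Big(L-\frac{193}{165}\Big)+\frac{22}{15}\mu_5\Big]\rho^5
+\frac{6784\sqrt{2\pi}}{693}\rho^{11/2}
\nonumber\\
&+\Big[\frac{32\pi}{9}\Big(L-\frac{37}{24}\Big)+\frac43\mu_6\Big]\rho^6
-\frac{9856\sqrt{2\pi}}{15795}(21+2\pi^2)\rho^{13/2}+\frac{1472}{315}\rho^7L^2+\mathcal O(\rho^7L)\,.
\label{short0}
\end{align}

The first three terms are those of Ref.~\cite{BSTV}; the third is the Araki--Sucher potential~\cite{AS}. Three further terms can be checked against operators derived for helium in Coulomb gauge. In these we replace the density of each electron at its nucleus by $1/\pi$, and its distance to the other electron by $R$. The operators $Q_3$ and $Q_{52}$ in Eq.~(11) of Ref.~\cite{PYP} then give the $\rho^5$ logarithm together with the constant $193/165$. Equations~(2) and (3) of Ref.~\cite{CzP} give the coefficients of $\rho^{11/2}$ and $\rho^6L$.

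\subsection{Radiative corrections}

For one atom the quadratic kernel in Eq.~\eqref{action} is $K=\omega^2-\frac23\alpha^3|\omega|^3$. Two integrations by parts in the path integral give the identity
\begin{equation}
a+\delta a=\frac1K-\frac{\langle\partial_z^2V\rangle-\Pi(\omega)}{K^2}\,,\qquad
\Pi(\tau)=\langle\partial_zV(\tau)\,\partial_zV(0)\rangle\,,
\label{SD}
\end{equation}
where the averages are taken with the full action. The first average does not depend on $\omega$.

The singularity of $\Pi$ at small $\tau$ comes from distances $r\sim\sqrt\tau$, the semi-hard region of Ref.~\cite{CzP}. Every further insertion of the Coulomb potential there costs $\sqrt\tau$. The leading singularity at each order in $\alpha$ is thus given by the Gaussian action with kernel $K$, weighted with the density $1/\pi$:
\begin{align}
\Pi(\tau)&\simeq\frac1\pi\int\frac{d^3q}{(2\pi)^3}\,\frac{q^2}{3}\Big(\frac{4\pi}{q^2}-\lambda\Big)^2e^{-q^2\Delta(\tau)}\,,
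\\
\Delta(\tau)&=\int\frac{d\xi}{2\pi}\frac{1-\cos\xi\tau}{K(\xi)}=\frac{|\tau|}{2}+\frac{2\alpha^3}{3\pi}\big(\ln\Lambda|\tau|+\gamma_E\big)\,.
\end{align}
The cutoff cancels between $\lambda$ and $\Delta$, and through order $\alpha^3$
\begin{equation}
\Pi(\tau)\simeq\frac{8}{3\sqrt{2\pi|\tau|}}\Big\{1-\frac{2\alpha^3}{3\pi|\tau|}\Big[\ln\frac{|\tau|}{2\alpha^2}+\gamma_E+\frac{19}{30}\Big]\Big\}\,.
\end{equation}
The Fourier transform of $|\tau|^{s-1}$ is $2\Gamma(s)\cos(\pi s/2)\,\omega^{-s}$. Therefore, up to a constant,
\begin{equation}
\Pi(\omega)\simeq\frac{8}{3\sqrt\omega}+\frac{32\alpha^3}{9\pi}\sqrt\omega\,\Big[\frac{79}{30}+\frac\pi2-\ln(8\alpha^2\omega)\Big]\,.
\end{equation}
The first term reproduces the coefficient $8/3$ of Eq.~\eqref{ahigh}. Expanding $K$ in Eq.~\eqref{SD} as well, we obtain
\begin{align}
a_3&=\frac{2}{3\omega}-\frac{16}{9\omega^3}+\frac{32}{9\pi\,\omega^{7/2}}\Big[\frac{79}{30}+\frac{3\pi}{2}-\ln(8\alpha^2\omega)\Big]+\mathcal O(\omega^{-4})\,,
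\\
a\,a_3&=\frac{2}{3\omega^3}-\frac{8}{3\omega^5}+\frac{32}{9\pi\,\omega^{11/2}}\Big[\frac{79}{30}+2\pi-\ln(8\alpha^2\omega)\Big]+\mathcal O(\omega^{-6})\,.
\end{align}
Here and in the next equation the remainders may contain logarithms.

Let $\tilde\mu_k$ be the finite part of $\int_0^\infty\omega^ka\,a_3\,d\omega$. By Appendix~\ref{app:int}, the $a_3$ term of Eq.~\eqref{Wrad} is
\begin{align}
W_{\rm rad}^{(3)}=-\frac{2\alpha^3}{\pi R^6}\Big\{&3\tilde\mu_0+\Big[\frac23\Big(L-\frac74\Big)-\tilde\mu_2\Big]\rho^2
+\Big[\frac83\Big(L-\frac12\Big)+\tilde\mu_4\Big]\rho^4
\nonumber\\
&-\frac{2368\sqrt{2\pi}}{405\pi}\Big[\ln\frac{\rho}{\alpha^2}+\gamma_E+2\pi+\frac{1117}{3330}\Big]\rho^{9/2}+\mathcal O(\rho^5)\Big\}\,.
\label{shortrad}
\end{align}
The first term corrects $C_6$. The second contains $-(4\alpha^5/3\pi)\ln R/R^4$. This agrees with the coefficient $-4/(3\pi)$ of the operator $(\ln r+\gamma_E)/r^4$ in the $m\alpha^7$ self-energy of helium~\cite{PYP}, and it checks a part of $a_3$ that no contact potential can produce. There is no $\rho^3$ term, so the Araki--Sucher coefficient is not corrected at relative order $\alpha^3$. The last term is proportional to $R^{-3/2}$ and is of order $m\alpha^{19/2}\ln\alpha$ in natural units. It is the radiative correction to the half-integer term of Ref.~\cite{CzP}.

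\section{Long-range van der Waals interactions}
\label{sec:long}

For $\rho\gg1$ the integrals \eqref{Wrad} and \eqref{W0} are dominated by small frequencies. Since $\int_0^\infty F\,dx=23/4$, the leading coefficient is $C_7=23\,a(0)^2/(4\pi\alpha)$, and its radiative correction is $\delta C_7/C_7=2\,\delta a(0)/a(0)$.

The static correction $\delta a(0)$ is minus the second derivative of the Lamb shift with respect to a constant field $\E$. The normalized ground state of $h_0+\E z$ has energy $-\frac12-\frac94\E^2$ and wave function
\begin{equation}
\psi=\psi_0\Big[1-\E z\Big(1+\frac r2\Big)+\E^2\Big(\frac{18r^2+6r^3+r^4}{24}-\frac{31}{4}+D\text{ wave}\Big)\Big]\,,
\label{psi}
\end{equation}
to second order. The density at the origin is thus $(1-\frac{31}{2}\E^2)/\pi$. Equation~\eqref{lamb} holds in the field with this density and a field-dependent Bethe logarithm, which gives
\begin{equation}
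\delta a(0)=\frac{4\alpha^3}{3\pi}\Big[31\Big(\ln\alpha^{-2}+\frac{19}{30}-\ln k_0\Big)+\kappa\Big]+31\,C\alpha^4\,,\qquad
\kappa=\frac{\partial^2\ln k_0}{\partial\E^2}\Big|_{\E=0}\,.
\end{equation}

The constant $\kappa$ involves three Coulomb propagators. In Appendix~\ref{app:sum} we reduce them to one by means of the Runge--Lenz vector. The exact result is
\begin{equation}
\kappa=\frac{121}{192}+\frac38\int_0^1d\tau\Big\{\Big[\frac{61}{6}-\tau P(\tau)\Big]d(\tau)-\frac{\frac13-d(\tau)}{2\tau}\Big\}\,,
\label{kappa}
\end{equation}
where
\begin{equation}
P(\tau)=28-\frac\tau2-\frac{64}{3}\tau^2+\frac{21}{2}\tau^3\,,\qquad
d(\tau)=\int d\sigma(w)\,\frac{2w-1}{1+\tau(2w-1)}\,.
\label{Pd}
\end{equation}
A quadrature described at the end of Appendix~\ref{app:sum} gives $\kappa\approx0.6325$. For $\alpha^{-1}=137.036$ we find $\delta a(0)=3.867\times10^{-5}$ and
\begin{equation}
\frac{\delta C_7}{C_7}=\frac{16\alpha^3}{27\pi}\Big[31\Big(\ln\alpha^{-2}+\frac{19}{30}-\ln k_0\Big)+\kappa\Big]+\frac{124}{9}C\alpha^4=1.7187\times10^{-5}\,.
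\label{C7}
\end{equation}
The logarithm of $\alpha$ alone, which is the approximation of Ref.~\cite{AJ}, gives $2.24\times10^{-5}$ and is too large by $30\%$.

The functions $a$, $b$ and $u$ are even and analytic near $\omega=0$, because every propagator in them has a gap. They produce only odd powers of $1/R$. The first even power in $W_{\rm rad}$ comes from the radiation reaction in Eq.~\eqref{a3}. With $\int_0^\infty x^3F\,dx=735/16$, it is
\begin{equation}
-\frac{245\,a(0)^3}{4\pi\alpha R^{10}}=-\frac{178605}{32\pi\alpha R^{10}}\,.
\end{equation}
A term of the same origin is known for dielectric spheres~\cite{Emig}.

\section{Intermediate-range van der Waals interactions}
\label{sec:int}

For $\rho\sim1$ there is no small ratio of scales, and Eqs.~\eqref{main} and \eqref{Wrad} apply as they stand. The long-distance series of $W_0$ cannot be summed there. The Taylor series of $a^2$ has a finite radius of convergence, whereas the moments of $F$ grow factorially, so that series diverges for every $\rho$. We now show that the short-distance series \eqref{allorders} converges absolutely to $-\pi R^6W_0$ for every $\rho>0$.

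First, $g(v)$ is analytic for $|v|<1$. Indeed $\eta$ and $\arcsin v$ are analytic in this disk, and the singularity at $v=0$ is removable. The other zeros of the denominator lie at $\eta=in$, with $n$ a nonzero integer. This requires $v^2=n^2/(n^2-1)$, which is outside the disk. It follows that $\sum_j|\sigma_j|\,w^{-\beta_j}<\infty$ for all $w>1/2$, and in particular for $w=w_*$.

Second, we insert Eq.~\eqref{sigma} in Eq.~\eqref{tail} term by term. The denominators that do not vanish satisfy $|\cos(\pi\beta_j/2)|\ge1/\sqrt2$ and $|2k+1-\beta_j|\ge1/2$. The double sum over $j$ and $k$ therefore converges absolutely for $\omega>w_*$. So does the expansion of the part $w<w_*$ of Eq.~\eqref{pol}. Since $w_*<1$, the coefficients of $a$ are absolutely summable, and hence $\sum|c_{nl}|<\infty$.

Third, the expansion of $a^2$ may now be integrated term by term over $\omega\ge1$, which is the step that leads to Eq.~\eqref{master}. By Eq.~\eqref{FP} the $\mu_k$ are bounded uniformly in $k$. As $F$ is entire, the first sum in Eq.~\eqref{allorders} converges for all $\rho$. For the second sum we apply the reflection formula of the $\Gamma$ function to Eq.~\eqref{M}. On the circle $|t|=1/4$ it gives
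\begin{equation}
|M(1-n+t)|\le{\rm const}\times\frac{2^nn^5}{\Gamma(n)}\,.
\end{equation}
By Cauchy's estimate, the coefficients of $\rho^{n-1}\ln^i\rho$ in $N_{nl}$ obey a bound of the same form. The second sum therefore converges for all $\rho$ as well, which completes the proof.

Since $l\le2$ and $M$ has only simple poles, we have shown that
\begin{equation}
R^6W_0=\sum_{i=0}^3\varphi_i(\sqrt\rho\,)\,\ln^i\rho\,,
\end{equation}
with four entire functions $\varphi_i$. At leading order in $\alpha$, the short-distance coefficients thus determine the potential in all three regimes.

\section{Conclusions}
\label{sec:conc}

We have completed the spin-averaged potential of two ground-state hydrogen atoms through order $m\alpha^{12}$ at fixed $m\alpha^2R$. This is four orders beyond Ref.~\cite{BSTV} and two beyond Refs.~\cite{MS,Pachucki}. The new terms are contained in Eq.~\eqref{Wrad}, and their completeness follows from the power counting of pNRQED. At long distances they are fully evaluated in Eq.~\eqref{C7}. At short distances their leading nonanalytic terms are given in Eq.~\eqref{shortrad}. For the leading-order potential, the expansion in retardation is now known to all orders and converges at all distances.

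We have not tabulated $u(\omega)$ at nonzero frequency, nor the constants $\mu_k$ and $\tilde\mu_k$; they are defined by one-atom matrix elements. We have also left out the finite proton mass. Its effects are numerically larger than the radiative ones and must be added before a comparison with experiment.

\appendix

\section{Frequency integrals}
\label{app:int}

The Mellin transform of $F$ is
\begin{equation}
M(s)=\int_0^\infty dx\,x^{s-1}F(x)=2^{-s-4}\,\Gamma(s)\,(s+1)(s+3)(s^2+6s+16)\,.
\label{M}
\end{equation}
Its residue at $s=-k$ is $F_k$. For $k=0,\dots,7$ the values are $3$, $0$, $-1$, $0$, $1$, $-\frac{22}{15}$, $\frac43$, $-\frac{92}{105}$. By analytic continuation in $t$,
\begin{equation}
\int_1^\infty d\omega\,\omega^{t-n}F(\rho\omega)=\rho^{n-1-t}M(1-n+t)-\sum_{k\ge0}\frac{F_k\rho^k}{k+1-n+t}\,.
\end{equation}
The left-hand side is entire in $t$. Taking $l!$ times the coefficient of $t^l$ inserts $\ln^l\omega$ in the integrand. Let $f$ be bounded, with $f=\sum c_{nl}\,\omega^{-n}\ln^l\omega$ for $\omega\ge1$. Adding the integral over $\omega<1$, where we expand $F$, gives
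\begin{equation}
\int_0^\infty d\omega\,f(\omega)F(\rho\omega)=\sum_kF_k\,\mu_k[f]\,\rho^k+\sum_{n,l}c_{nl}N_{nl}(\rho)\,,
\label{master}
\end{equation}
with
\begin{align}
N_{nl}(\rho)&=l!\,\mathop{\rm Res}_{t=0}\frac{\rho^{n-1-t}M(1-n+t)}{t^{l+1}}\,,
\label{N}\\
\mu_k[f]&=\int_0^1d\omega\,\omega^kf-\sum_{n\ne k+1,\;l}\frac{(-1)^l\,l!\,c_{nl}}{(k+1-n)^{l+1}}\,.
\label{FP}
\end{align}
The number $\mu_k[f]$ is the finite part of $\int_0^\infty\omega^kf\,d\omega$, obtained by dropping the powers and logarithms of an upper cutoff. If $f$ is known only up to $\mathcal O(\omega^{-n})$, then Eq.~\eqref{master} holds up to $\mathcal O(\rho^{n-1})$, apart from logarithms.

In Sec.~\ref{sec:short} we use $N_{k+1,0}=F_k\rho^k(e_k-L)$, with $e_2=\frac74$, $e_4=\frac12$, $e_5=\frac{193}{165}$ and $e_6=\frac{37}{24}$. We also need
\begin{gather}
M(-3)=\frac76\,,\quad M(-\tfrac92)=-\frac{74}{45}\sqrt{2\pi}\,,\quad
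M(-\tfrac{11}{2})=\frac{424}{231}\sqrt{2\pi}\,,\quad M(-\tfrac{13}{2})=-\frac{2464}{1755}\sqrt{2\pi}\,,
\nonumber\\
\frac{M'(-9/2)}{M(-9/2)}=\frac{118}{45}-\frac{12}{37}-3\ln2-\gamma_E\,.
\end{gather}

\section{Sums over intermediate states in an electric field}
\label{app:sum}

We derive Eq.~\eqref{kappa}. The sums over states are generated by
\begin{equation}
J(E)=\langle\psi|x^k(h_0+\E z-E)^{-1}x^k|\psi\rangle=J_0+\E^2J_2+\dots\,.
\end{equation}
We write $D=h_0-E$, $s=1/E$, $w=E+\frac12$, $t=1/w$ and $\theta=\bm x\cdot\bm\nabla$. The $P$ wave $\chi=x^k\psi_0$ has the radial function $re^{-r}$, and $J_0=\langle\chi|D^{-1}|\chi\rangle$. Because $k$ is summed, we may average over the direction of the field.

\subsection{Removing the field}

Define the Runge--Lenz vector $\bm A$, which commutes with $h_0$, and an auxiliary vector $\bm B$:
\begin{equation}
A_i=-x_i\nabla^2+(\theta+1)\partial_i-\frac{x_i}{r}\,,\qquad B_i=x_i(\theta+2)-2r^2\partial_i\,.
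\end{equation}
The transpose of $B_i$ is $B_i^T=4x_i-B_i$, and $[h_0,B_i]=3(\theta+1)\partial_i-x_i\nabla^2+x_i/r$. With $\bm X=s\bm B/4$ it follows that
\begin{equation}
\bm x+D\bm X+\bm X^TD=\frac{3s}{4}\bm A\,.
\label{pauli}
\end{equation}
This is an off-shell form of Pauli's replacement of $\bm x$ by $\bm A$~\cite{Pauli}.

A vector operator takes a $P$ wave to a $D$ wave, labeled by $j=1$, or to an $S$ wave, labeled by $j=-2$. In a scalar product the two channels have the weights $2/3$ and $1/3$. On radial functions,
\begin{equation}
\bm x\to r\,,\quad\bm B\to r(2+2j-\theta)\,,\quad\bm B^T\to r(\theta+2-2j)\,,\quad\bm A\to-\frac{j+1}{r}(\theta-j)-1\,.
\label{radial}
\end{equation}
For the way back to the $P$ wave, $j$ is replaced by $-j-2$.

Let $U=1+\E X_3+\E^2(\frac12X_3^2+Y)$, with a scalar $Y$. By Eq.~\eqref{pauli}, the first-order term of $U^T(D+\E z)U$ is $\frac34sA_3$. The averaged second-order term is $Z+DY+Y^TD$, where on $P$ waves
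\begin{equation}
Z=\frac16\Big[\bm X^T\!\cdot\Big(\bm x+\frac{3s}{4}\bm A\Big)+\text{transpose}\Big]
=\frac s2r^2-\frac{s^2}{8}r+\frac{17s^2}{16}+\frac{s^2}{16}\{r^2,D\}\,.
\end{equation}
Here we used $\bm B^T\!\cdot\bm x+\bm x\cdot\bm B=9r^2$ and $\bm B^T\!\cdot\bm A+\bm A\cdot\bm B=32-6\theta-2\theta^2-8r$, which follow from Eq.~\eqref{radial}. For $Y=\theta+\frac12$, $r\theta$ and $r^2(\theta-\frac12)$, the operator $DY+Y^TD$ equals $2E+1/r$, $4Er+3-2/r$ and $6Er^2+5r-\frac52$, respectively. The choice
\begin{equation}
Y=-\frac{s^2}{12}r^2\Big(\theta-\frac12\Big)+\frac{13s^3}{96}(r\theta+2\theta+1)-\frac{s^2}{16}r^2
\end{equation}
therefore reduces the second-order term to the constant $c=\frac{29}{16}s^2+\frac{13}{32}s^3$.

The transformed source is $U^Tx^k\psi=\chi+\E\,\Xi_3+\E^2\Theta$. From Eq.~\eqref{psi}, the radial functions of $\bm\Xi$ and of the averaged $\Theta$ are
\begin{align}
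\Xi^{(j)}&=\frac s4\big[(5-2j-4w)r-2wr^2\big]\chi\,,
\\
\Theta&=\Big\{\frac{s^2}{24}\big[w^2r^4+w(6w-13)r^3+(18w^2-34w+28)r^2\big]+\frac{13s^3}{96}(r^2-3r-7)-\frac{31}{4}\Big\}\chi\,.
\end{align}
Since $\bm A^2=1+6h_0$ on $P$ waves,
\begin{equation}
J_2=2\langle\chi|D^{-1}|\Theta\rangle+\frac13\langle\Xi_i|D^{-1}|\Xi_i\rangle-\frac s2\langle\chi|D^{-2}A_i|\Xi_i\rangle
-c\,\langle\chi|D^{-2}|\chi\rangle+\frac{3s^2}{16}\langle\chi|(1+6h_0)D^{-3}|\chi\rangle\,.
\label{J2}
\end{equation}

\subsection{Reduction to $J_0$}

We have $(h_0+\frac12)\,r^n\chi=[(n+1)r^{n-1}-\frac12n(n+3)r^{n-2}]\chi$. Next to $D^{-1}$ we may thus replace $r^n\chi$ by $m_n\chi$, up to terms without a propagator, where
\begin{equation}
m_1=2t-2\,,\quad m_2=6t^2-11t\,,\quad m_3=24t^3-62t^2+18t\,,\quad m_4=120t^4-394t^3+244t^2\,.
\end{equation}
Higher powers of $D^{-1}$ are derivatives with respect to the energy of the propagator alone. We call this energy $w'=1/t'$. The $P$ waves $A\Xi^{(j)}$ then reduce to
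\begin{equation}
\frac s4(12wt'-18-4w)\chi\quad(j=-2)\,,\qquad\frac s4(3t'-8)(12wt'-6+2w)\chi\quad(j=1)\,.
\end{equation}
In channel $j$ the operator $A^TA$ equals $1+2(j+1)^2h_0$. The second term of Eq.~\eqref{J2} is therefore obtained by squaring these amplitudes at $w'=w$ and dividing by $2w$ and $8w-3$, respectively. In order, the five terms of Eq.~\eqref{J2} become
\begin{gather}
\Big[\frac{s^2}{24}(-48t^2+88t+147+192w-372w^2)+\frac{13s^3}{48}(6t^2-17t-1)\Big]J_0\,,\qquad
\frac{s^2}{24}(-36t^2+75t+64+12w)J_0\,,
\nonumber\\
\frac{s^2}{8}\big[(36t^2-56t)J_0+(30+12w-12t)J_0'\big]\,,\qquad-cJ_0'\,,\qquad\frac{3s^2}{16}\big[(3w-1)J_0''+6J_0'\big]\,.
\end{gather}
Using $st=2(s-t)$, their sum gives $J_2=p_0J_0+p_1J_0'+p_2J_0''+\mathcal R$, with
\begin{gather}
p_0=-\frac{143}{48}s^3+\frac{31}{6}s^2+19s-\frac{31}{2}-26t-9t^2\,,
\nonumber\\
p_1=-\frac{13}{32}s^3+\frac{13}{16}s^2+\frac{15}{2}s-6t\,,\qquad p_2=\frac{3}{32}s^2+\frac{9}{16}s\,.
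\label{p}
\end{gather}
The rational function $\mathcal R$ collects the terms without a propagator. It has a pole at $w=0$ and a pole of at most third order at $E=0$. There is none at $8w=3$, because no $D$ state has that energy.

\subsection{Bethe logarithm}

Let $\ep$ be the excitation energy in Rydberg units and $y=\ep-1$. Define $T[\Phi]=\sum_n|\langle n|\bm x|\psi\rangle|^2\,\Phi(\ep_n)$, where the sum runs over the excited states. Order by order in $\E$, this is the contour integral of $\Phi J$ around the excited spectrum. If $\Phi=\mathcal O(y^3)$ at threshold, then $\mathcal R$ drops out and all $p_i\Phi$ are regular there. After integration by parts, the coefficient of $\E^2$ is
\begin{equation}
T_2[\Phi]=3\int d\sigma\,\frac{\mathcal L\Phi}{\ep}\,,\qquad
\mathcal L\Phi=p_0\Phi-2(p_1\Phi)'+4(p_2\Phi)''+\frac92\Phi'\,.
\label{T2}
\end{equation}
Primes now denote $d/d\ep$, with $s=2/y$ and $t=2/\ep$. The last term is due to the Stark shift of the ground state. The field-free moments $\int\ep^nd\sigma$ for $n=2,1,\dots,-4$ are $\frac{16}{3}$, $\frac43$, $1$, $1$, $\frac98$, $\frac{43}{32}$, $\frac{319}{192}$.

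The low moments in the field follow from the usual sum rules, the virial theorem and Eq.~\eqref{psi}:
\begin{equation}
T[\ep]=3\,,\qquad T[\ep^2]=4\langle\bm p^2\rangle=4-54\E^2\,,\qquad T[\ep^3]=16\pi|\psi(0)|^2=16-248\E^2\,.
\label{rules}
\end{equation}

These allow two exact checks of Eq.~\eqref{p}. For $\Phi=y^3$, Eq.~\eqref{T2} gives $-1429/8$. The same value follows from Eq.~\eqref{rules} and $T[1]=\langle r^2\rangle-\langle z\rangle^2=3+\frac{741}{8}\E^2$. For $\Phi=y^3/\ep$ it gives $-3447/64$. Since $T_2[1/\ep]$ is $5/24$ times the static hyperpolarizability, this reproduces the known value $10665/8$~\cite{Sewell}.

The Bethe logarithm is $T[\ep^3\ln\ep]/T[\ep^3]$. We take $\Phi=\ep^3\ln\ep-\frac32\ep^3+2\ep^2-\frac12\ep$, which is $\mathcal O(y^3)$. Then Eq.~\eqref{rules} gives
\begin{equation}
8\kappa-248\ln k_0=T_2[\Phi]-264\,.
\label{k1}
\end{equation}
Carrying out the derivatives in Eq.~\eqref{T2}, we find
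\begin{equation}
\frac{\mathcal L\Phi}{\ep}=\Big(\frac{32}{3}-\frac\ep2-\frac{31}{2}\ep^2\Big)\ln\ep
+\frac14\Big(93\ep^2-103\ep-97-\frac{77}{\ep}+\frac{72}{\ep^2}\Big)+\int_0^1\frac{d\tau\,P(\tau)}{1+\tau y}\,.
\end{equation}
The last integral collects all terms with inverse powers of $y$, and $P$ is given in Eq.~\eqref{Pd}. The term $\ep^2\ln\ep$ cancels $\ln k_0$ in Eq.~\eqref{k1}, and the rational terms integrate to $797/12$. With $\ln\ep=\int_0^1d\tau\,y/(1+\tau y)$, $\int y\,d\sigma=1/3$ and $\int_0^1P\,d\tau=1675/72$, we obtain Eq.~\eqref{kappa}.

The function $d$ follows from Gavrila's expression for the Rayleigh amplitude~\cite{Gavrila}:
\begin{equation}
d(\nu^2)=\frac{1}{1-\nu^2}\Big[\frac{256\,\nu^3}{(1+\nu)^8}\sum_{n\ge0}\binom{n+3}{3}\frac{1}{n+2-\nu}\Big(\frac{1-\nu}{1+\nu}\Big)^{2n}-1\Big]\,.
\end{equation}
The remaining integral was done by hand with the six-point Gauss--Legendre rule in $\nu\in[0,1]$. At the nodes, $d=0.3298156$, $0.2811107$, $0.1887133$, $0.1033960$, $0.0431094$ and $0.0084476$. This gives
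\begin{equation}
\int_0^1d\tau\,d(\tau)\approx0.09698\,,\qquad\int_0^1d\tau\,\tau P(\tau)\,d(\tau)\approx0.6477\,,\qquad
\int_0^1d\tau\,\frac{\frac13-d(\tau)}{\tau}\approx0.6642\,,
\end{equation}
and $\kappa\approx0.6302+0.0023=0.6325$. We have no rigorous bound on the quadrature error. As a test, the same nodes give $2.9841$ for the more singular integral that represents $\ln k_0$, once its end-point term $\nu\ln\nu$ is integrated exactly.

\end{document}
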